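# Twisted Affine Integrable Hierarchies and the Stability of Multi-Soliton Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $A_{2r}^{(2)}$ and $A_{n-1}^{(1)}$ hierarchies are studied, for every rank, over an arbitrary real constant vacuum. The squared $L^2$ distance of a field from the vacuum is shown to dominate an explicit sum over the bound states of the Lax operator. With finitely many bound states, equality holds exactly for multi-solitons. These are given in closed form and solve the positive and negative flows simultaneously. It follows that multi-solitons are orbitally stable in $L^2$, uniformly in their positions and in the choice of flow. The non-local negative flows over a regular vacuum are shown to be globally well posed.

## 1 Introduction

Affine Lie algebras organize large families of evolution equations into integrable hierarchies [1], and the dressing method builds their solitons from a vacuum solution. A constant non zero vacuum changes both the admissible flows and the solitons. This was found for mKdV in [2], and was developed for $A_r^{(1)}$ in [3] and for higher gradings in [4, 5].

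The twisted case was taken up by Adans, Gomes, Lobo and Zimerman [6]. They sorted the $A_2^{(2)}$ flows by the vacua they admit, obtained a one-soliton solution over a non zero vacuum from a deformed vertex operator, and derived the first flows for $A_4^{(2)}$. These constructions give particular solutions. They do not address nearby solutions, or the Cauchy problem for the non-local flows.

Stability of multi-solitons is known for several equations with a second order Lax operator, including KdV [7, 8] and the focusing mKdV and NLS equations [9, 10]. Closest to our work is that of Killip and Vişan [8], who characterize KdV multi-solitons variationally and deduce their uniform stability. In third order, the fast solitary waves of the good Boussinesq equation are stable [11]. We know of no multi-soliton stability theorem for the hierarchies considered here when the order is $n\ge3$. The trace formula used in [8] comes from self-adjoint scattering theory, which does not apply to them.

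In this paper we treat $A_{2r}^{(2)}$ and $A_{n-1}^{(1)}$, for all ranks, and prove the following.

1. Over a regular real vacuum, every negative flow is globally well posed in $L^2$ (Theorem 1).
2. Over any real vacuum, the bound states are real and obey a sharp inequality of Lieb–Thirring type (Theorem 2).
3. The multi-solitons are the only minimizers in this inequality (Theorem 3).
4. They are orbitally stable under the positive and negative flows (Theorem 4).

Self-adjointness is replaced by positivity: the Lax operator is a product of first order factors whose inverses have kernels of one sign. Such positivity is classical in oscillation theory [12]. Removing ground states one at a time is the commutation method used for Schrödinger operators in [13]. The Darboux transformations and Wronskian formulae are classical as well [14, 15], and the passage from minimizers to stability follows the strategy of [8].

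Section 2 constructs the flows. Section 3 introduces the bound states and proves the inequality. Section 4 constructs the multi-solitons and settles the case of equality. Section 5 proves stability and works out $A_2^{(2)}$. Section 6 contains comments, and two appendices supply the estimates.

## 2 Construction of the Hierarchies

Let $n\ge2$, let $j\in\mathbb Z_n$, and let $E$ be the cyclic shift $(E\Psi)_j=\Psi_{j+1}$. In the principal gradation, an element of grade $i$ is $z^iE^i$ times a diagonal matrix. We identify vectors with diagonal matrices. The Lax operator is $\partial_x-U$, where

$$U=zE+v,\qquad v=a+u,\qquad \|u\|^2=\int_{\mathbb R}\sum_j u_j^2\,dx<\infty. \tag{2.1}$$

The vacuum $a$ is constant, and $a,u$ are real and traceless. We call $a$ *regular* if its entries are distinct. The vacuum potential $\Omega=zE+a$ satisfies

$$\det(k-\Omega)=P(k)-z^n,\qquad P(k)=\prod_j(k-a_j).$$

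We write $\mathcal A=\mathbb R\oplus H^1(\mathbb R)$. This is a Banach algebra of bounded functions with equal limits at $\pm\infty$.

The flows are zero curvature equations

$$U_t-V_x+[U,V]=0. \tag{2.2}$$

Here $V$ is a truncation of a graded series $Q=\sum z^iQ_i$ solving $Q_x=[U,Q]$, that is,

$$\partial_xQ_i=[v,Q_i]+[E,Q_{i-1}]. \tag{2.3}$$

There are two families.

- **Positive sub-hierarchy.** There is a graded solution $\Lambda=zE+O(1)$, expanded at $z=\infty$, with $\Lambda^n=z^n$ and with differential polynomial coefficients [1]. It is unique: the leading term of a difference commutes with $E$, and then vanishes because $\Lambda^n=z^n$. Taking $Q=\Lambda^d$ and $V=Q_{\ge0}$ gives $v_t=\partial_xQ_0$. In the vacuum $V=f(\Omega)$, where $f$ is the polynomial part of $P^{d/n}$. By a solution we mean $u$ of class $C^1$ in time with values in $H^\infty$.

- **Negative sub-hierarchy.** Let $a_l$ be a simple entry of $a$. There is a unique solution $\Pi_l=e_{ll}+O(z)$ with $\Pi_l^2=\Pi_l$ and bounded coefficients. Its coefficients lie in $\mathcal A$ and are Lipschitz functions of $u$ on bounded subsets of $L^2$ (Appendix B). Taking $Q=z^{-mn}\Pi_l$ with $m\ge1$ and $V=Q_{<0}$ gives $v_t=-\partial_xQ_0=-[E,Q_{-1}]$. In the vacuum $V=f(\Omega)$, where $f$ is the principal part of $P^{-m}$ at $a_l$. Indeed, $f(\Omega)$ vanishes at $z=\infty$ and differs from $Q$ by a function regular at $z=0$.

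We allow finite linear combinations within each family.

For regular $a$ there are no other negative flows with bounded $V$. The lowest coefficient of such a $V$ solves $D_x=[v,D]$. Its off-diagonal entries would grow exponentially, so it is constant and diagonal, and its grade is a multiple of $n$. It can therefore be removed by subtracting the flows above, and one continues by induction.

To obtain the twisted hierarchy, let $C$ be the permutation matrix of $j\mapsto-j$ and put $\sigma X(z)=-CX(-z)^TC$. This automorphism fixes $zE$ and acts on fields by $(\sigma v)_j=-v_{-j}$. By uniqueness, $\sigma\Lambda[v]=\Lambda[\sigma v]$ and $\sigma\Pi_l[v]=-\Pi_{-l}[\sigma v]$. The $A_{2r}^{(2)}$ hierarchy is the reduction $n=2r+1$, $\sigma v=v$. It is preserved by the flows with

$$Q=\Lambda^d\quad(d\text{ odd}),\qquad Q=z^{-mn}\big(\Pi_l-(-1)^m\Pi_{-l}\big)\quad(1\le l\le r), \tag{2.4}$$

and for these flows $f$ is odd. For $r=1$ the negative grades are $-3m$, as in [6].

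**Theorem 1.** *Each negative flow has, for every $u(0)\in L^2$, a unique solution $u\in C^1(\mathbb R,L^2)$, which depends continuously on $u(0)$. Along every positive or negative flow $\|u\|$ is constant. Moreover, for $z\neq0$,*

$$\partial_x-U(t)=g(t)\,(\partial_x-U(0))\,g(t)^{-1},$$

*with $g$ and $g^{-1}$ bounded in $x$.*

*Proof.* By (2.3),

$$\operatorname{tr}(v\,\partial_xQ_0)=-\operatorname{tr}(E[v,Q_{-1}])=-\partial_x\operatorname{tr}(EQ_{-1}).$$

Hence $\operatorname{tr}(u\,u_t)=\mp\partial_x\operatorname{tr}(EQ_{-1}+aQ_0)$. This integrates to zero because $Q_{-1}$ and $Q_0$ have entries in $\mathcal A$.

The negative vector field $-\partial_xQ_0$ maps $L^2$ to $L^2$ and is Lipschitz on bounded sets. Picard iteration and conservation of $\|u\|$ give global solutions.

Finally, solve $g_t=Vg$, $g(0)=1$, in matrices over the complexification of $\mathcal A$. By (2.2), $Z=g_x-U(t)g+gU(0)$ satisfies $Z_t=VZ$ with $Z(0)=0$. So $Z=0$. ∎

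## 3 Bound States over a Non Zero Vacuum

With $\psi_j=z^j\Psi_j$ and $\lambda=z^n$, the equation $\Psi_x=U\Psi$ reads

$$(\partial_x-v_j)\psi_j=\psi_{j+1},\qquad \psi_{j+n}=\lambda\psi_j. \tag{3.1}$$

A *gap* $I$ is an open interval between two consecutive distinct values of the $a_j$. On $I$, let $\epsilon_j$ be the sign of $k-a_j$ and let $\epsilon_I$ be the sign of $P$.

The function $\ln|P|$ is strictly concave on $I$. So $|P|$ attains its maximum $\mu_I$ on $I$ at a single point $s_I$. For $0<\mu<\mu_I$, the equation $P(k)=\epsilon_I\mu$ has two roots $q<s_I<p$ in $I$, both simple. Since $|P(k)|>|P(\operatorname{Re}k)|$ for non-real $k$,

$$p\text{ and }q\text{ are the only roots with }q\le\operatorname{Re}k\le p. \tag{3.2}$$

Define the positive, decreasing function

$$M_I(\mu)=2\int_q^p\ln\frac{|P(k)|}{\mu}\,dk. \tag{3.3}$$

For complex $\mu$ with $0<|\mu|<\mu_I$, we call $(I,\mu)$ a *bound state* if (3.1) with $\lambda=\epsilon_I\mu$ has a non zero solution with $e^{-s_Ix}\psi_j\in L^2$ for all $j$. Its multiplicity is the dimension of the space of such solutions. By Theorem 1, bound states are conserved by all flows.

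The following facts are proved in Appendix A.

**Lemma 1.**

*(i) If $I$ carries a bound state, it carries a ground state $(I,\mu_*)$ with $0<\mu_*\le|\mu|$ for all bound states $(I,\mu)$. The ground state has a real solution $\psi$ without zeros, for which $\psi_{j+1}/\psi_j$ is bounded and has the sign $\epsilon_j$.*

*(ii) $(I,\mu)$ has the same multiplicity for $v$ as $(-I,\mu)$ has for $\sigma v$.*

*(iii) Let $u_\nu,\hat u_\nu$ be bounded sequences in $L^2$ with $\|u_\nu-\hat u_\nu\|\to0$. If $(I,\mu)$ is a bound state of every $a+\hat u_\nu$, then along a subsequence $a+u_\nu$ has bound states $(I,\mu_\nu)$ with $\mu_\nu\to\mu$.*

### 3.1 Darboux Transformation

Let $\psi$ solve (3.1) and have no zeros. Put $\beta_j=\psi_{j+1}/\psi_j$, so that $\psi_j'/\psi_j=v_j+\beta_j$ and $\prod_j\beta_j=\lambda$. Define

$$\tilde v_j=v_j+\frac{\beta_j'}{\beta_j}=v_{j+1}+\beta_{j+1}-\beta_j. \tag{3.4}$$

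Direct substitution shows that

$$(T\phi)_j=\phi_{j+1}-\beta_j\phi_j=\Big(\partial_x-\frac{\psi_j'}{\psi_j}\Big)\phi_j$$

maps solutions for $v$ to solutions for $\tilde v$, at any value of the spectral parameter. Its kernel consists of the multiples of $\psi$. In matrix form $T=zE-\beta$.

Conversely, any nowhere vanishing $\beta$ satisfying (3.4) arises in this way: take $\psi_0=\exp\int(v_0+\beta_0)$ and $\psi_{j+1}=\beta_j\psi_j$. We also note that if $(v,\tilde v,\beta)$ satisfies (3.4), then so does $(\sigma\tilde v,\sigma v,\sigma\beta)$.

**Lemma 2.** *Let $\lambda=\epsilon_I\mu$ with $0<\mu<\mu_I$, and suppose that each $\beta_j$ is bounded and has the sign $\epsilon_j$. Then $\tilde u=\tilde v-a\in L^2$. There are $k_\pm\in\{p,q\}$ such that $\beta_j\to k_\pm-a_j$ and $\ln|\psi_j|=k_\pm x+o(x)$ as $x\to\pm\infty$. Moreover,*

$$\|\tilde u\|^2-\|u\|^2=2\int_{k_-}^{k_+}\ln\frac{|P(k)|}{\mu}\,dk. \tag{3.5}$$

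*Proof.* Since $\prod_j\beta_j=\lambda$, the $\beta_j$ are also bounded away from zero. Put $b_j=\beta_j+a_j$ and $d_j=b_{j+1}-b_j$. Then (3.4) says

$$\tilde u_j=u_{j+1}+d_j,\qquad \beta_j'/\beta_j=d_j+u_{j+1}-u_j.$$

The function $\Phi=\sum_j(\beta_j+a_j\ln|\beta_j|)$ is bounded, and summation by parts in $j$ gives

$$\Phi'=\sum_j b_j\frac{\beta_j'}{\beta_j}=-\frac12\sum_jd_j^2-\sum_jd_ju_{j+1}=-\frac12\sum_j(\tilde u_j^2-u_j^2). \tag{3.6}$$

Hence $\tilde u\in L^2$. It follows that $d_j$ and $\beta_j'$ lie in $L^2$, so $d_j\in H^1$ and $d_j\to0$ at infinity.

Every limit point of $b(x)$ therefore has the form $(k,\dots,k)$, with $k\in I$ and $P(k)=\lambda$. By continuity, $b$ converges at each end, with $k=p$ or $k=q$. The growth of $\psi_j$ follows from $\psi_j'/\psi_j=b_j+u_j$ and $\int_0^xu_j=O(|x|^{1/2})$.

The limits of $\Phi$ are $F(k_\pm)$, where

$$F(k)=\sum_j\big(k-a_j+a_j\ln|k-a_j|\big),\qquad F'(k)=k\,\frac{P'(k)}{P(k)}.$$

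Integrate (3.6) over $\mathbb R$, and integrate $F'$ by parts using $|P(k_\pm)|=\mu$. This gives (3.5). ∎

### 3.2 The Sharp Inequality

**Theorem 2.** *Let $a$ be any real vacuum and let $u\in L^2$. Every bound state has $\mu$ real and positive, and*

$$\|u\|^2\ \ge\ \sum_{(I,\mu)}M_I(\mu), \tag{3.7}$$

*where the sum runs over the bound states of all gaps, counted with multiplicity.*

*Proof.* Take a finite list of bound states, each repeated at most as often as its multiplicity. Choose a gap $I$ that occurs in the list, and apply (3.4) with its ground state $\psi$.

Since $e^{-s_Ix}\psi\in L^2$, Lemma 2 forces $k_-=p$ and $k_+=q$. Thus

$$\|\tilde u\|^2=\|u\|^2-M_I(\mu_*).$$

These growth rates also show that $\psi$ is not a bound state solution for any other gap. As $\beta$ is bounded, $T$ preserves each weighted space. So $\tilde v$ retains every bound state in the list, except possibly one copy of $(I,\mu_*)$. Delete one such copy, if the list contains it, and repeat with $\tilde v$.

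Each step lowers the squared norm by at least the minimum of $M_I(|\mu|)$ over the original list, which is positive. The process must therefore stop, and it stops only when the list is empty. So each entry was a ground state at some step. Hence it is positive, and it contributed $M_I(\mu)$ to the total decrease. ∎

For $A_{2r}^{(2)}$, Lemma 1(ii) pairs the gaps $I$ and $-I$, and (3.7) becomes

$$\sum_{j=1}^r\int u_j^2\,dx\ \ge\ \sum_{I\subset(0,\infty)}\ \sum_\mu M_I(\mu). \tag{3.8}$$

## 4 Dressing and the Construction of Multi-Solitons

Let $S=\{(I_i,\mu_i)\}_{i=1}^N$ be a set of distinct pairs with $0<\mu_i<\mu_{I_i}$. Let $q_i<p_i$ be the corresponding roots, and put $\gamma_i=p_i-q_i$ and $M(S)=\sum_iM_{I_i}(\mu_i)$.

Define $\pi_j(k)$ by $\pi_0=1$ and $\pi_{j+1}=(k-a_j)\pi_j$. Then $\pi_j(k)e^{kx}$ solves (3.1) in the vacuum, with $\lambda=P(k)$. For $\eta\in\mathbb R^N$ and $J\subset\{1,\dots,N\}$, set

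$$\theta_{J,j}=\prod_{i\in J}\frac{\pi_j(p_i)}{\pi_j(q_i)}\,e^{\gamma_ix+\eta_i}\prod_{\substack{i<l\\ i,l\in J}}A_{il},\qquad A_{il}=\frac{(p_i-p_l)(q_i-q_l)}{(p_i-q_l)(q_i-p_l)}, \tag{4.1}$$

$$\tau_j=\sum_J\theta_{J,j},\qquad v_j^{S,\eta}=a_j+\partial_x\ln\frac{\tau_{j+1}}{\tau_j}. \tag{4.2}$$

The intervals $[q_i,p_i]$ contain no $a_j$, and any two of them are disjoint or strictly nested. Hence every $\theta_{J,j}$ is positive. So $v^{S,\eta}$ is smooth and tends exponentially to $a$. We write $\mathcal F_S=\{v^{S,\eta}:\eta\in\mathbb R^N\}$.

Replacing $\tau_j$ by $\tau_{1-j}$ shows that $\sigma v^{S,\eta}$ is again of the form (4.2). Its vacuum is $\sigma a$, and its parameters are

$$(q_i,p_i)\mapsto(-p_i,-q_i),\qquad \eta_i\mapsto\eta_i+\ln\frac{p_i-a_0}{q_i-a_0}. \tag{4.3}$$

**Theorem 3.**

*(a) The field $v^{S,\eta}$ satisfies $\|v^{S,\eta}-a\|^2=M(S)$. Its bound states are exactly $S$, each with multiplicity one, and it determines $\eta$.*

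*(b) It solves the flow with vacuum potential $f(\Omega)$ when $\eta_i$ is replaced by $\eta_i+\big(f(p_i)-f(q_i)\big)t$.*

*(c) Conversely, if the elements of $S$ are bound states of $v=a+u$ and $\|u\|^2=M(S)$, then $v\in\mathcal F_S$.*

### 4.1 Adding Solitons

Order $S$ so that $\mu_i$ decreases with $i$ within each gap. Apply $N$ Darboux transformations to the vacuum, using the seeds

$$\psi^{(i)}_j=\pi_j(q_i)e^{q_ix}+c_i\,\pi_j(p_i)e^{p_ix}. \tag{4.4}$$

By Crum's formula for iterated transformations, the resulting field is $a_j+\partial_x\ln(W_{j+1}/W_j)$, where $W_j$ is the Wronskian of $\psi_j^{(1)},\dots,\psi_j^{(N)}$. Expanding $W_j$ in Vandermonde determinants gives (4.2), with

$$e^{\eta_i}=c_i\prod_{l\ne i}\frac{p_i-q_l}{q_i-q_l}. \tag{4.5}$$

The same expansion, with one more column, gives the image of $\pi_j(k)e^{kx}$:

$$\phi_j^k=\frac{\pi_j(k)e^{kx}}{\tau_j}\sum_J\theta_{J,j}\prod_{i\in J}(k-p_i)\prod_{i\notin J}(k-q_i). \tag{4.6}$$

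*Proof of (a).* Use hats for the objects built from the first $N-1$ seeds. By our ordering, $p_N$ and $q_N$ lie outside $[q_i,p_i]$ for $i<N$. This has two consequences.

First, the factor $l=N$ in (4.5) is positive. So $\hat\eta_i$ is real exactly when $\eta_i$ is, for $i<N$.

Second, for $k=p_N$ or $k=q_N$, all terms in the sum for $\hat\phi^k_j$ have the same sign. Thus $\hat\phi^k_j$ equals $\pi_j(k)e^{kx}\prod_{i<N}(k-q_i)$ times a function lying between two positive constants.

The last transformation uses

$$\psi=\hat\phi^{\,q_N}+c_N\hat\phi^{\,p_N}. \tag{4.7}$$

Its two summands have the same sign exactly when the right side of (4.5) is positive for $i=N$. In that case $|\psi_j|$ is comparable to $e^{q_Nx}+e^{p_Nx}$, and Lemma 2 applies with $k_-=q_N$, $k_+=p_N$. By induction every step is regular, and $\|v^{S,\eta}-a\|^2=M(S)$.

At $k=p_i$, only the sets $J$ not containing $i$ contribute to (4.6). Hence

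$$\phi_0^{p_i}\sim C_-e^{p_ix}\quad(x\to-\infty),\qquad \phi_0^{p_i}\sim C_+e^{q_ix-\eta_i}\quad(x\to+\infty),$$

with $C_\pm\neq0$ independent of $\eta$, and similarly for the other components. So $(I_i,\mu_i)$ is a bound state. Equality in (3.7) excludes further bound states and higher multiplicities. The solution $\phi^{p_i}$ is thus determined by the field up to a factor, and its asymptotics determine $\eta_i$. ∎

*Proof of (b).* Replace each $e^{kx}$ in (4.4) by $e^{kx+f(k)t}$. The seeds then solve $\Psi_t=f(\Omega)\Psi$.

One Darboux step changes $V$ into $(T_t+TV)T^{-1}$. The determinant of $T$ has simple zeros at the roots of $z^n=\lambda$, and there the kernel of $T$ is spanned by the seed $\Psi$. Since $(T_t+TV)\Psi=(T\Psi)_t=0$, no pole is created at these points.

Let $G$ be the product of the $N$ matrices $T$. Then

$$V=G_tG^{-1}+Gf(\Omega)G^{-1}$$

is a Laurent polynomial in $z$ and satisfies (2.2). The matrix $G$ has leading term $z^NE^N$. Its value at $z=0$ is diagonal and bounded, with bounded inverse. So $G_tG^{-1}$ is regular at $z=0$ and is $O(z^{-1})$ at infinity.

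By uniqueness, $G$ conjugates the vacuum values of $\Lambda$ and $\Pi_l$ into $\Lambda[v]$ and $\Pi_l[v]$. For a positive flow, $V$ is a polynomial and $V-Q=O(z^{-1})$, so $V=Q_{\ge0}$. For a negative flow, $V=O(z^{-1})$ and $V-Q$ is regular at zero, so $V=Q_{<0}$. ∎

### 4.2 The Case of Equality

*Proof of (c).* We use induction on $N$, for all vacua at once. For $N=0$ we have $u=0$.

Let $N\ge1$. By Theorem 2, $S$ is the complete list of bound states of $v$. With the ordering above, $(I_N,\mu_N)$ is a ground state of $v$. By Lemma 1(ii), $(-I_N,\mu_N)$ is a ground state of $\sigma v$. Remove it as in Theorem 2. The resulting field $w$ satisfies the hypothesis of (c) with $N-1$ bound states, so it is a multi-soliton. By (4.3), $\hat v=\sigma w$ belongs to $\mathcal F_{\hat S}$, where $\hat S=S\setminus\{(I_N,\mu_N)\}$.

The reflection property of (3.4) shows that $v$ is a Darboux transform of $\hat v$. The generating solution $\psi$ has no zeros and has $\lambda=\epsilon_{I_N}\mu_N$. Its growth rate is $p_N$ at $+\infty$ and $q_N$ at $-\infty$.

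We now use Perron's theorem [16, Ch. IV]. For a system $\Psi_x=(\Omega+o(1))\Psi$ on a half-line, the exponential growth rates of solutions, counted with multiplicity, are the real parts of the eigenvalues of $\Omega$.

By (3.2), the rates $p_N$ and $q_N$ are simple, and there is no rate between them. So there are constants $c,c'$ such that:

- $\psi-c\,\hat\phi^{\,p_N}$ has rate at most $q_N$ at $+\infty$;
- $\psi-c'\hat\phi^{\,q_N}$ decays at least at rate $p_N$ at $-\infty$.

Then $\psi-c\,\hat\phi^{\,p_N}-c'\hat\phi^{\,q_N}$ lies in $e^{s_{I_N}x}L^2$. It must vanish, because by (a) the pair $(I_N,\mu_N)$ is not a bound state of $\hat v$.

The growth rates of $\psi$ give $c,c'\neq0$. Since $\psi$ has no zeros, its two summands have the same sign. Thus $\psi$ is a multiple of (4.7) with real $\eta_N$, and $v\in\mathcal F_S$. ∎

For $A_{2r}^{(2)}$, formula (4.3) and the uniqueness in (a) identify the multi-solitons with $\sigma v=v$. They are those for which $S$ has an involution $i\mapsto i^*$ with

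$$(q_{i^*},p_{i^*})=(-p_i,-q_i),\qquad \eta_{i^*}=\eta_i+\ln(p_i/q_i). \tag{4.8}$$

Flows with odd $f$ preserve these relations. We denote this family by $\mathcal F_S^\sigma$. Its elements are the $A_{2r}^{(2)}$ solutions with $N/2$ solitons, and they are exactly the fields with finitely many bound states, all simple, that give equality in (3.8).

## 5 Stability of the Multi-Solitons

**Theorem 4.** *Fix a real vacuum $a$ and a finite set $S$ as in Section 4. For every $\varepsilon>0$ there is $\delta>0$, depending only on $a,S,\varepsilon$, with the following property. For every solution $v(t)$ of any positive or negative flow of Section 2,*

$$\operatorname{dist}_{L^2}\big(v(0),\mathcal F_S\big)<\delta\quad\Longrightarrow\quad\operatorname{dist}_{L^2}\big(v(t),\mathcal F_S\big)<\varepsilon$$

*on its whole interval of existence. For the negative flows this covers all data in $a+L^2$ and all $t\in\mathbb R$. The same statement holds for the $A_{2r}^{(2)}$ hierarchy, with $\mathcal F_S^\sigma$ in place of $\mathcal F_S$.*

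*Proof.* Suppose not. Then there are solutions whose initial distances from $\mathcal F_S$ tend to zero, and which at certain times take values $a+u_\nu$ at distance at least $\varepsilon$ from $\mathcal F_S$. We pass to subsequences freely.

By Theorem 3(a), Lemma 1(iii) and Theorem 1, we have $\|u_\nu\|^2\to M(S)$, and $a+u_\nu$ has bound states $(I_i,\mu_{i,\nu})$ with $\mu_{i,\nu}\to\mu_i$.

*Locating the solitons.* Choose $z_{i,\nu}\to z_i$ with $z_{i,\nu}^n=\epsilon_{I_i}\mu_{i,\nu}$. Let $F_{i,\nu}=e^{-s_{I_i}x}\Psi_{i,\nu}$ be the corresponding weighted solution. It lies in $H^1$ and solves

$$F'=\big(\Omega(z_{i,\nu})-s_{I_i}+u_\nu\big)F.$$

Normalize it so that $\max|F_{i,\nu}|=1$, and let the maximum be attained at $x_{i,\nu}$.

We may assume that each difference $x_{i,\nu}-x_{l,\nu}$ either stays bounded or tends to $\pm\infty$. This splits $S$ into clusters $S_1,\dots,S_L$, ordered from left to right. Let $y_{\alpha,\nu}$ be one of the points $x_{i,\nu}$ of the cluster $S_\alpha$. We may also assume that $u_\nu(\cdot+y_{\alpha,\nu})$ converges weakly in $L^2$ to some $u^\alpha$.

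For $i\in S_\alpha$, the functions $F_{i,\nu}(\cdot+y_{\alpha,\nu})$ are bounded in $H^1_{\rm loc}$. They converge locally uniformly to a bounded function $F\ne0$ satisfying

$$\big(\partial_x+s_{I_i}-\Omega(z_i)\big)F=u^\alpha F\in L^2.$$

By (3.2), the constant matrix on the left has no eigenvalue on the imaginary axis. The unique bounded solution is therefore the convolution of $u^\alpha F$ with an exponentially decaying kernel, and $F\in L^2$. So the elements of $S_\alpha$ are bound states of $a+u^\alpha$. Theorem 2 gives $\|u^\alpha\|^2\ge M(S_\alpha)$.

*Identifying the limits.* The clusters separate, so weak convergence gives

$$\Big\|u_\nu-\sum_\alpha u^\alpha(\cdot-y_{\alpha,\nu})\Big\|^2=\|u_\nu\|^2-\sum_\alpha\|u^\alpha\|^2+o(1). \tag{5.1}$$

Now $\|u_\nu\|^2\to\sum_\alpha M(S_\alpha)$, and the left side is non-negative. Hence $\|u^\alpha\|^2=M(S_\alpha)$ for every $\alpha$, and the left side tends to zero. By Theorem 3(c), $a+u^\alpha=v^{S_\alpha,\eta^\alpha}$ for some $\eta^\alpha$.

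*Joining the clusters.* Put $J_\alpha=S_1\cup\dots\cup S_{\alpha-1}$, and define

$$\eta_{i,\nu}=\eta_i^\alpha-\gamma_i\,y_{\alpha,\nu}-\sum_{l\in J_\alpha}\ln A_{il}\qquad(i\in S_\alpha). \tag{5.2}$$

Near $x=y_{\alpha,\nu}$, the exponentials in (4.1) tend to infinity for earlier clusters and to zero for later ones. So $\tau_j/\theta_{J_\alpha,j}$, translated by $y_{\alpha,\nu}$, converges to the tau function of $(S_\alpha,\eta^\alpha)$, locally uniformly with its derivative. The ratio $\theta_{J_\alpha,j+1}/\theta_{J_\alpha,j}$ does not depend on $x$. Therefore the translates of $v^{S,\eta_\nu}-a$ converge locally uniformly to $u^\alpha$.

These fields have squared norm $M(S)$, so (5.1) applies to them too, and its left side again tends to zero. It follows that $\|a+u_\nu-v^{S,\eta_\nu}\|\to0$, a contradiction.

In the twisted case each $u^\alpha$ is fixed by $\sigma$, so each $(S_\alpha,\eta^\alpha)$ satisfies (4.8). Since $\gamma_{i^*}=\gamma_i$ and $A_{i^*l^*}=A_{il}$, so does $\eta_\nu$. Thus $v^{S,\eta_\nu}\in\mathcal F^\sigma_S$, and the same contradiction follows. ∎

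### 5.1 The $A_2^{(2)}$ Case

Take $(v_{-1},v_0,v_1)=(-w,0,w)$, with vacuum $w=\kappa>0$. Here $w$ and $\kappa$ are the field and the vacuum parameter of [6], whose conventions are recovered by changing the signs of $z$, $U$ and $V$.

The choice $Q=\Lambda^5$ gives the $t_5$ equation of [6],

$$9w_t=-\partial_x\big(w_{4x}+5w_xw_{2x}-5w^2w_{2x}-5ww_x^2+w^5\big). \tag{5.3}$$

The choice $Q=3z^{-3}(\Pi_1+\Pi_{-1})$ gives its $t_{-3}$ equation,

$$w_t=-3\big(h^2+(\partial_x-w)^{-1}h\big),\qquad h=(\partial_x+w)^{-1}1. \tag{5.4}$$

The integration constants are now fixed by requiring boundedness.

We have $P=k(k^2-\kappa^2)$. In the gap $(0,\kappa)$ the roots satisfy $p^2+pq+q^2=\kappa^2$, and $\gamma=p-q$ ranges over $(0,\kappa)$. For a single pair $(i,i^*)$, formulas (4.2) and (4.8) give

$$w=\kappa+\partial_x\ln\frac{1+2\alpha y+A\alpha^2y^2}{(1+y)^2},\qquad \alpha=\frac{2(\kappa-\gamma)}{2\kappa+\gamma},\qquad A=\frac{4\kappa^2-\gamma^2}{4(\kappa^2-\gamma^2)},$$

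with $y=e^{\gamma x+\omega t+\eta}$. The frequencies for (5.3) and (5.4) are, respectively,

$$\omega=\frac{\gamma}{9}\big(5\kappa^2\gamma^2-5\kappa^4-\gamma^4\big),\qquad \omega=\frac{9\gamma}{\kappa^2(\gamma^2-\kappa^2)}.$$

This is the one-soliton solution of [6], with the sign of $\gamma$ reversed. The inequality (3.8) becomes

$$\int(w-\kappa)^2dx\ \ge\ \sum_i\left[2\kappa\ln\frac{(\kappa+\gamma_i)(2\kappa+\gamma_i)}{(\kappa-\gamma_i)(2\kappa-\gamma_i)}-6\gamma_i\right].$$

By Theorem 4, these solitons and their multi-soliton superpositions with distinct $\gamma_i\in(0,\kappa)$ are stable under (5.3), (5.4) and all higher flows.

## 6 Comments and Further Developments

The vacuum determines the solitons through the real polynomial $P$. Each gap carries one family of solitons, and each soliton contributes the amount (3.3) to the conserved quantity $\|u\|^2$. Neither this quantity nor the bound states depend on the flow. For this reason a single $\delta$ serves for the whole hierarchy, and also for successive applications of different flows.

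The results have three limitations.

- We have not proved existence for the positive flows. There Theorem 4 applies to every smooth solution for as long as it exists.
- The compactness argument gives no explicit dependence of $\delta$ on $\varepsilon$.
- Negative flows attached to repeated entries of $a$ are not covered. This includes the Tzitzeica flow over the zero vacuum, where there are no gaps.

It would be interesting to extend (3.7) to the remaining affine algebras. For the exceptional ones, this would require a substitute for the factorization (3.1).

## Appendix A

Here we prove Lemma 1. Fix a gap $I$, write $s=s_I$, and assume $\|u\|\le B$. Constants may depend on $a$, $I$ and $B$.

On $L^2$, the operator $R_j=\epsilon_j(\partial_x+s-v_j)^{-1}$ has the non-negative kernel

$$R_j(x,y)=\exp\Big(-|s-a_j|\,|x-y|+\int_y^xu_j\Big)\,\mathbf 1_{\{\epsilon_j(x-y)>0\}}.$$

Since $|\int_y^xu_j|\le B|x-y|^{1/2}$, on its support we have

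$$c\,e^{-C|x-y|}\le R_j(x,y)\le C\,e^{-c|x-y|}. \tag{A.1}$$

In particular $R_j$ maps $L^2$ into $L^2\cap L^\infty$, and hence into $H^1$.

For two fields $u,\hat u$, the kernels differ by at most $Ce^{-c|x-y|}\,|\int_y^x(u_j-\hat u_j)|$. For fixed $x-y$, this integral has $L^2$ norm at most $|x-y|\,\|u-\hat u\|$. Therefore $K=R_0R_1\cdots R_{n-1}$ satisfies the Hilbert–Schmidt bound

$$\|K[u]-K[\hat u]\|_{\rm HS}\le C\,\|u-\hat u\|. \tag{A.2}$$

By (3.1), the bound states correspond to the kernel of $1-\mu K$, with equal multiplicities. The vacuum operator $K_0$ is a convolution with a positive kernel of integral $1/\mu_I$, so $\|K_0\|=1/\mu_I$. By (A.2), $1-\mu K$ is Fredholm of index zero for $|\mu|<\mu_I$. By the analytic Fredholm theorem, its inverse is meromorphic in this disc.

*Proof of (i).* Let $\mu_*$ be the least modulus of a pole. For $|\mu|<\mu_*$, the Neumann series gives

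$$|(1-\mu K)^{-1}f|\le(1-|\mu|K)^{-1}|f|.$$

So $\mu_*$ is itself a pole, say of order $d$. The limit of $(\mu_*-\mu)^d(1-\mu K)^{-1}$ as $\mu\uparrow\mu_*$ is a non zero positive operator with range in $\ker(1-\mu_*K)$. This gives a non zero $f_0\ge0$ in that kernel.

Define $f_j$ by $f_j=R_jf_{j+1}$ and $f_{j+n}=\mu_*f_j$. Both signs occur among the $\epsilon_j$. By (A.1), any product of $n$ or more consecutive $R_j$ therefore has a strictly positive kernel, bounded below on $|x-y|\le1$. Hence $f_j>0$, and

$$f_j(x)\ge c\int_{x-1}^{x+1}(f_{j+1}+f_{j+2})\,dy.$$

On the other hand, integrate $f_{j+1}'=(v_{j+1}-s)f_{j+1}+\epsilon_{j+1}f_{j+2}$ from $y$ to $x$ and average over $|y-x|\le1$. This gives

$$f_{j+1}(x)\le C\int_{x-1}^{x+1}(f_{j+1}+f_{j+2})\,dy.$$

Thus $f_{j+1}/f_j$ is bounded. The required solution is $\psi_j=\pm e^{sx}f_j$, with signs chosen so that $\psi_{j+1}/\psi_j=\epsilon_jf_{j+1}/f_j$.

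*Proof of (ii).* The transpose of $R_j$ is the operator $R_{-j}$ for the field $\sigma v$ and the gap $-I$. So the kernel of $1-\mu K^T$ describes the bound state $(-I,\mu)$ of $\sigma v$. The two kernels have the same dimension because the index is zero.

*Proof of (iii).* Put

$$D_u(\mu)={\det}_2\big(1-\mu(1-\mu K_0)^{-1}(K[u]-K_0)\big).$$

This function is holomorphic for $|\mu|<\mu_I$, equals $1$ at $\mu=0$, and vanishes exactly at the bound states. The regularized determinant is bounded and Lipschitz on bounded sets of Hilbert–Schmidt operators [17, Ch. 9].

By (A.2) and Montel's theorem, $D_{\hat u_\nu}$ and $D_{u_\nu}$ converge along a subsequence to the same holomorphic function. This limit equals $1$ at the origin and vanishes at the given $\mu$. Hurwitz's theorem completes the proof. ∎

## Appendix B

Here we construct $\Pi_l$. Let $c\ne0$ be real and let $w\in L^2$ be real with $\|w\|\le B$. As in (A.1), the operator $\partial_x-c-w$ has a bounded inverse $L^2\to H^1$. Also

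$$(\partial_x-c-w)^{-1}1=-c^{-1}-c^{-1}(\partial_x-c-w)^{-1}w.$$

So the inverse maps $\mathcal A$ to $\mathcal A$, with norm controlled by $c$ and $B$. By the resolvent identity it is Lipschitz in $w$.

Define a column $\chi$ and a row $\chi^*$, as power series in $z$, by $\chi_l=\chi^*_l=1$ and, for $j\ne l$,

$$(\partial_x-v_j+v_l)\chi_j=z(\chi_{j+1}-\chi_{l+1}\chi_j),$$

$$(\partial_x+v_j-v_l)\chi^*_j=-z(\chi^*_{j-1}-\chi^*_{l-1}\chi^*_j).$$

Since $a_j\ne a_l$, these equations determine all coefficients recursively in $\mathcal A$, as Lipschitz functions of $u$ on bounded sets. They say that

$$\chi_x=(U-\xi)\chi,\qquad \chi^*_x=-\chi^*(U-\xi^*),$$

with the scalars $\xi=v_l+z\chi_{l+1}$ and $\xi^*=v_l+z\chi^*_{l-1}$. Hence

$$\Pi_l=\frac{\chi\chi^*}{\chi^*\chi}$$

is a graded idempotent solution of $Q_x=[U,Q]$, equal to $e_{ll}$ at $z=0$.

For uniqueness, let $D$ be the lowest coefficient of the difference of two such solutions with bounded coefficients. Idempotence gives $e_{ll}D+De_{ll}=D$. So only the entries $(l,j)$ and $(j,l)$ with $j\neq l$ can be non zero. These entries are bounded and solve $D_x=[v,D]$ with $a_j\ne a_l$, so they vanish.
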